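\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,slashed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Bsev}{\mathbb{B}_7}
\newcommand{\Csev}{\mathbb{C}_7}
\newcommand{\Dsev}{\mathbb{D}_7}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hdef}{\mathcal{H}^{\mathrm{def}}}
\newcommand{\Hob}{\mathcal{H}^{\mathrm{ob}}}
\newcommand{\Dirac}{\slashed{\mathrm{D}}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\ad}{ad}
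\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}

\title{The Dirichlet problem at infinity for $G_2$-instantons on ALC manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Dirichlet problem at infinity for $G_2$-instantons, for generic boundary data on $S^2\times S^2$, on every asymptotically locally conical (ALC) member of the $\Bsev$ and $\Dsev$ families of $G_2$-metrics on $S^3\times\R^4$. For any compact, simple, simply-connected structure group and any charge allowed by topology, a generic irreducible anti-self-dual connection on $S^2\times S^2$ is the limit of a smooth family of unobstructed $G_2$-instantons, whose dimension we compute. No symmetry is imposed, and the metric need not be close to a collapsed limit. The solutions come from algebraic bundles on the nodal quadric threefold, through a gluing theorem valid on any ALC $G_2$-manifold of cyclic type. The method also gives families of arbitrarily large dimension on ALC manifolds modelled on del Pezzo cones, including the $\Csev$ family.
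\end{abstract}
\maketitle

\section{Introduction}

The programme of \cite{DT98,DS11} proposes to study a $G_2$-manifold $(M,\varphi)$ through its moduli spaces of \emph{$G_2$-instantons}. These are the connections $A$ on a principal $G$-bundle over $M$ whose curvature satisfies
\begin{equation}\label{eq:instanton}
F_A\wedge\psi=0,\qquad \psi:=*\varphi .
\end{equation}
The analogous Hermitian Yang--Mills (HYM) equation has an existence theory on many non-compact K\"ahler manifolds, in which one prescribes a stable bundle at infinity \cite{JW18,Zha22}. No such theory is available for \eqref{eq:instanton} when the holonomy is $G_2$.

In this paper we prove an existence theorem of this kind on \emph{asymptotically locally conical} (ALC) $G_2$-manifolds, whose end is modelled on a circle bundle, with fibres of fixed length, over a Calabi--Yau cone $C$. Infinitely many are known \cite{FHN21a,FHN21b,FHN26}. The basic examples are two one-parameter families on $S^3\times\R^4$: the $\Bsev$ family \cite{BGGG01,Bog13} and the $\Dsev$ family \cite{FHN21b}. For both, $C$ is the conifold and the end fibres over $S^2\times S^2$.

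Apart from the Levi-Civita connection, the non-abelian instantons on ALC manifolds that we know from the literature are found by symmetry reduction to an ODE. Lotay and Oliveira \cite{LO18} constructed $\SU(2)^2\times\mathrm{U}(1)$-invariant $\SU(2)$-instantons for the explicit member of the $\Bsev$ family. Stein and Turner \cite{ST24} classified the invariant solutions on the equivariantly trivial bundle for every member; see also \cite{Alo26}. These form a two-parameter family and are asymptotically abelian. Both \cite{LO18} and \cite{ST24} point to a relation with Calabi--Yau gauge theory, and \cite{ST24} suggests looking for non-invariant solutions when the metric is close to an adiabatic limit.

Our starting point is that the metric does not have to degenerate. Seen from far away, any fixed ALC manifold collapses to its cone. An instanton of very large size should therefore be modelled on an HYM connection on $C$ which is flat at the vertex, and such connections can be produced by algebraic geometry.

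\subsection*{Main results and plan of the paper}

Let $G$ be compact, simple and simply-connected, with dual Coxeter number $h^\vee$. The $G$-bundles on $S^2\times S^2$ are classified by an integer charge $k$, equal to $c_2$ for $G=\SU(n)$. Let $\mathcal M_k$ be the moduli space of irreducible anti-self-dual (ASD) connections of charge $k$, for the product of two equal round metrics. Here \emph{irreducible} means that the adjoint bundle has no non-zero parallel section. The space $\mathcal M_k$ has dimension $4h^\vee k-2\dim G$, and is non-empty for all large $k$ \cite{Bal07,RS88}.

We say that a $G_2$-instanton $A$ has \emph{limit} $B$ if, in some gauge on the end, it differs from the pull-back of $B$ by $O(r^{-1-\delta})$ for some $\delta>0$. In particular, its curvature decays quadratically. Our main result is the following.

\begin{thmx}\label{thm:A}
Let $M=S^3\times\R^4$ carry any ALC metric in the $\Bsev$ or $\Dsev$ family, and let $k\geq1$.
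\begin{enumerate}
\item[(i)] If a $G$-connection $B$ of charge $k$ on $S^2\times S^2$ is the limit of a $G_2$-instanton on $M$, then $B$ is ASD. If $G\cong\Sp(n)$ for some $n\ge1$, then $k$ is also even.
\item[(ii)] Conversely, suppose that $k$ is even or that $G$ is not one of the groups $\Sp(n)$. Then every $B$ in an open dense subset of $\mathcal M_k$ is the limit of irreducible, unobstructed $G_2$-instantons on $M$. Near these, the moduli space of $G_2$-instantons with limit $B$ is a smooth manifold of dimension $2h^\vee k$.
\end{enumerate}
\end{thmx}

For example, a generic irreducible ASD connection with group $\SU(2)=\Sp(1)$ is a limit if and only if its charge $k$ is even. It is then the limit of a $4k$-dimensional family, and $B$ itself varies in $8k-6$ dimensions. The open dense set does not depend on the metric. We do not know whether it can be taken to be all of $\mathcal M_k$, and we do not claim to find every instanton with a given limit.

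After some preliminaries in \S\ref{sec:ALC}, we prove part (i) in \S\ref{sec:necessary}. The rest of \S\ref{sec:instantons} proves the following gluing theorem, stated precisely as Theorem \ref{thm:gluing}.

\begin{thmx}\label{thm:B}
Let $M$ be any ALC $G_2$-manifold of cyclic type, with asymptotic cone $C$. Every unobstructed HYM connection on $C$ which is flat at the vertex and conical at infinity is the blow-down of a family of unobstructed $G_2$-instantons on $M$ with the same limit.
\end{thmx}

In \S\ref{sec:bundles} we construct such HYM connections from bundles on the projective closure of $C$, and identify their obstructions with a sheaf cohomology group. We then show that a generic bundle on $\PP^1\times\PP^1$ has an unobstructed extension to the nodal quadric threefold whenever the parity condition holds. This gives part (ii).

Several of the tools are adapted from elsewhere. The use of holomorphic bundles in a gluing construction for \eqref{eq:instanton} follows S\'a Earp and Walpuski \cite{SEW15}. Separating the circle-invariant part of a section on an ALC end is the basis of the linear theory of \cite{FHN26}. Our existence proof on the cone uses the exhaustion method of \cite{NR01}, and HYM metrics near a node were studied in \cite{Chu12,CPY24}.

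\subsection*{Del Pezzo cones}

In \S\ref{sec:delpezzo} we allow the limit to move, and obtain instantons on many more manifolds.

\begin{thmx}\label{thm:C}
Let $M$ be any ALC $G_2$-manifold of cyclic type whose cone is the canonical cone over a K\"ahler--Einstein del Pezzo surface of degree $d\geq2$. For every $n\geq2$, $M$ carries a smooth $(8dn-6)$-dimensional family of irreducible, pairwise gauge-inequivalent $G_2$-instantons with group $\SU(2)$ and quadratic curvature decay.
\end{thmx}

With $d=8$, this covers every ALC metric of \cite[Theorem D]{FHN21b}. These include the $\Csev$ family and occur on infinitely many different manifolds.

\section{ALC $G_2$-structures}\label{sec:ALC}

Throughout, $\Delta=d^*d$, and $c$ denotes a constant which may change from line to line. For a tensor $T$, the notation $T=O(r^\lambda)$ means that $|\nabla^jT|\le c_jr^{\lambda-j}$ for all $j\geq0$.

Let $C=(0,\infty)\times\Sigma$ be a three-dimensional Calabi--Yau cone with smooth connected link, radius $r$, metric $g_C$ and $\SU(3)$-structure $(\omega,\Omega)$. Let $N\to\Sigma$ be a principal circle bundle with connection $\theta$, and let $\ell>0$. On $(0,\infty)\times N$ put
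\[
\varphi_\infty=\ell\theta\wedge\omega+\operatorname{Re}\Omega,\qquad
\psi_\infty=\tfrac12\omega^2-\ell\theta\wedge\operatorname{Im}\Omega .
\]
A connected, complete, torsion-free $(M,\varphi)$ is \emph{ALC of cyclic type} if the complement of a compact set is identified with $(r_0,\infty)\times N$ so that $\varphi-\varphi_\infty=O(r^{-\nu})$ for some $\nu\in(0,1]$, cf.\ \cite{FHN26}. We will just say ALC. We take $r_0>1$ and extend $r$ to a smooth function $\rho\geq1$ on $M$.

\subsection{The asymptotic cones}\label{sec:cones}

In Theorems \ref{thm:A} and \ref{thm:C}, $C$ is the complement of the zero section in a negative line bundle over a K\"ahler--Einstein surface $D$. Adding the vertex and a copy of $D$ at infinity gives the projective cone $\bar C$. We use a resolution $X\to\bar C$ with exceptional set $Z$, so that $C=X\setminus(D\cup Z)$, and we write $s$ for the section of $\cO(D)$ defining $D$.

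\smallskip
\emph{The conifold.} Here $D=\PP^1\times\PP^1$, and $\bar C\subset\PP^4$ is the nodal quadric. We take the small resolution
\[
X=\{(x,y,s)\in\C^2\times\C^2\times\C: x\neq0,\ (y,s)\neq0\}/(\C^*)^2,
\]
where $x_0,x_1$ have degree $(1,0)$, $y_0,y_1$ have degree $(0,1)$, and $s$ has degree $(1,1)$. The map to $\bar C$ is $[x_iy_j:s]$. The curve $Z=\{y=0\}$ has normal bundle $\cO(-1)^{\oplus2}$, the map $\pi=[x]:X\to\PP^1$ is a $\PP^2$-bundle, and $K_X=\cO(-3D)$. Set $q=3/2$. For the ALC members of the $\Bsev$ and $\Dsev$ families, $N=S^3\times S^3$ and $N\to D$ is the product of two Hopf maps \cite{FHN21b}.

\smallskip
\emph{Canonical cones.} Here $C$ is the complement of the zero section in $K_D$. We take $X=\PP(K_D\oplus\cO)$, with $Z$ the zero section, so that $K_X=\cO(-2D)$. Set $q=3$.

\smallskip
In both cases the vertex is a rational singularity, so pulling a bundle back from $\bar C$ to $X$ preserves its cohomology. Let $\xi$ denote local coordinates along $D$ or $Z$, and $y$ coordinates normal to $Z$. Up to uniform equivalence,
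\begin{equation}\label{eq:cylinder}
\begin{aligned}
r^{-2}g_C&\asymp|d\xi|^2+|s|^{-2}|ds|^2, & |s|&\asymp r^{-q} &&\text{near }D,\\
r^{-2}g_C&\asymp|d\xi|^2+|y|^{-2}|dy|^2, & |y|&\asymp r^{q} &&\text{near }Z.
\end{aligned}
\end{equation}

\subsection{Weighted spaces}\label{sec:weights}

Given a point of the end at radius $r$, take a ball $U\subset C$ about its image, of radius a small fixed multiple of $r$. Trivialise the circle bundle over $U$, pass to the cover $U\times\R$, and rescale lengths by $r^{-1}$. We call the result a \emph{chart}. Since $d\theta=O(r^{-2})$, we can choose the trivialisation so that, in the chart, $\varphi$ differs from the product structure $dz\wedge\omega+\operatorname{Re}\Omega$ by at most $c_jr^{-\nu}$ in each $C^j$. Sections over $M$ become periodic in $z$, with period $2\pi\ell/r$. We cover the rest of $M$ by finitely many ordinary charts.

A family of metric connections is \emph{bounded} if, in suitable orthonormal frames over the charts, the connection forms are uniformly bounded in each $C^j$. Using these frames, let $\|u\|_{j,\lambda}$ be the supremum over all charts of $\rho^{-\lambda}$ times the H\"older $C^{j,1/2}$ norm of $u$. We write $\cC^j_\lambda$ for the resulting Banach space. Schauder estimates hold uniformly in the charts.

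\begin{lemma}\label{lem:laplace}
For $\lambda\in(-4,0)$ and $\nabla$ in a bounded family, $\nabla^*\nabla:\cC^2_\lambda\to\cC^0_{\lambda-2}$ is an isomorphism with uniformly bounded inverse.
\end{lemma}

\begin{proof}
On the end, $\Delta\rho^\lambda=(-\lambda(\lambda+4)+o(1))\rho^{\lambda-2}$, which is eventually positive. Thus $\min(\rho^\lambda,\epsilon)$ is a non-constant positive superharmonic function for small $\epsilon$, and $M$ has a positive Green's function. The potential of a non-negative function of compact support is a limit of solutions of Dirichlet problems, so it is at most $c\rho^\lambda$ by the maximum principle. Adding such a potential to a multiple of $\rho^\lambda$, we obtain $w\asymp\rho^\lambda$ with $\Delta w\geq\rho^{\lambda-2}$ everywhere.

Given $f$, solve $\nabla^*\nabla u=f$ with zero boundary values on an exhaustion of $M$. Kato's inequality and the maximum principle give $|u|\le c\|f\|_{0,\lambda-2}\,w$. Schauder estimates then give a global solution with the required bound. Injectivity also follows from the maximum principle.
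\end{proof}

\section{$G_2$-instantons}\label{sec:instantons}

\subsection{The deformation operator}\label{sec:deform}

For a connection $A$ on $P\to M$ and $u=(\phi,a)\in(\Omega^0\oplus\Omega^1)(\ad P)$, define
\[
\Dirac_Au=\big(d_A^*a,\ d_A\phi+*(\psi\wedge d_Aa)\big).
\]
This is the twisted Dirac operator of the Ricci-flat manifold $M$, so
\begin{equation}\label{eq:weitz}
\Dirac_A^2u=\nabla_A^*\nabla_Au+F_A\cdot u,
\end{equation}
where the last term is Clifford multiplication. We will solve
\begin{equation}\label{eq:gaugefixed}
\Dirac_Au+Q(u)+e_A=0,
\end{equation}
where $e_A=(0,*(\psi\wedge F_A))$ and $Q(u)=(0,[a,\phi]+\tfrac12*(\psi\wedge[a\wedge a]))$.

Let $\beta\in(-2,-1)$, and suppose that $A$ is bounded and $e_A=O(\rho^{\beta-1})$. As $2\beta<\beta-1$, the quadratic map $Q:\cC^1_\beta\to\cC^0_{\beta-1}$ is bounded. By elliptic regularity, a solution $u\in\cC^1_\beta$ of \eqref{eq:gaugefixed} is smooth and $O(\rho^\beta)$. The connection $A'=A+a$ satisfies $*(\psi\wedge F_{A'})+d_{A'}\phi=0$, so the Bianchi identity gives $d_{A'}^*d_{A'}\phi=0$. Since $\phi$ decays, it vanishes. Hence $A'$ is a $G_2$-instanton with $d_A^*a=0$.

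Let $B$ be a connection on a bundle over $\Sigma$, or over $D$. An instanton $A$ has \emph{limit $B$ with rate $\beta$} if $P$ is identified over the end with the pull-back of this bundle so that $A-B=O(r^\beta)$. A parallel section of $\ad P$ then converges along rays to a $B$-parallel section of the same length. So $A$ is irreducible if $B$ is.

The \emph{moduli space with limit $B$} containing $A$ is the set of instantons in $A+\cC^1_\beta$, modulo gauge transformations $g$ with $g-1\in\cC^2_{\beta+1}$. If $g$ relates two connections near $A$, integrating $d_Ag$ from infinity shows that $g$ is near $1$. Since $d_A^*d_A$ is invertible by Lemma \ref{lem:laplace}, the usual slice argument identifies a neighbourhood of $[A]$ with the small solutions of \eqref{eq:gaugefixed}. We call $A$ \emph{unobstructed} if $\Dirac_A:\cC^1_\beta\to\cC^0_{\beta-1}$ is surjective with finite-dimensional kernel. The moduli space is then a manifold of dimension $\dim\ker\Dirac_A$ near $[A]$.

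\subsection{Necessary conditions}\label{sec:necessary}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
The function $|F_B\wedge\psi_\infty|$ is homogeneous of degree $-2$, and is $o(r^{-2})$ by \eqref{eq:instanton}. So it vanishes, and $F_B\wedge\omega^2=F_B\wedge\operatorname{Im}\Omega=0$. Thus $F_B$ is primitive of type $(1,1)$ on $C$. For a form pulled back from $D$, this is anti-self-duality.

Every $G$-bundle on $S^3\times\R^4$ is trivial, so the bundle carrying $B$ must become trivial on $N=S^3\times S^3$. Its pull-back is classified by
\[
S^3\times S^3\longrightarrow S^3\wedge S^3\xrightarrow{\ \eta\wedge\eta\ }S^2\wedge S^2\xrightarrow{\ k\ }BG,
\]
where $\eta$ is the Hopf map. The class $\eta\wedge\eta$ is the generator $\eta^2$ of $\pi_6(S^4)$, which is a suspension. For $G=\Sp(n)$ we have $\pi_6(BG)=\pi_5(\Sp(1))=\Z_2$, generated by $\eta^2$. So the map $S^6\to BG$ represents $k$ modulo $2$. The attaching map of the top cell of $S^3\times S^3$ has trivial suspension, so by the cofibre sequence a non-trivial bundle on $S^6$ stays non-trivial on $S^3\times S^3$. Hence $k$ is even.
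\end{proof}

\subsection{Instantons on the cone}\label{sec:cone}

For the rest of this section, $M$ is an arbitrary ALC $G_2$-manifold.

\begin{definition}\label{def:cone}
Let $B$ be a connection over $\Sigma$. A \emph{cone instanton with limit $B$} is a $G$-connection $A_C$ over $C$ whose curvature is primitive of type $(1,1)$, and such that, for some $\mu>0$ and in suitable gauges,
\[
A_C=d+O(r^{-1+\mu})\ \text{ on }\{r\le1\},\qquad A_C=B+O(r^{-1-\mu})\ \text{ on }\{r\geq1\}.
\]
\end{definition}

Such a connection is a $G_2$-instanton on $C\times\R$. Let $\Dirac_C$ be its deformation operator, restricted to sections $(\phi,\phi'dz+a)$ independent of $z$. Let $\cC^j_{\gamma,\lambda}$ be the H\"older space on $C$ with weight $r^\gamma$ for $r\le1$ and $r^\lambda$ for $r\geq1$. We apply the Lockhart--McOwen theory \cite{LM85}, \cite[Appendix B]{FHN21a} to the formally self-adjoint elliptic operator
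\begin{equation}\label{eq:coneop}
\Dirac_C:\cC^1_{\gamma,\lambda}\to\cC^0_{\gamma-1,\lambda-1}.
\end{equation}
Each end has a discrete set of critical weights, namely the growth rates of homogeneous solutions of the model operator. For other weights \eqref{eq:coneop} is Fredholm, and its cokernel is dual to the kernel at weights $(-5-\gamma,-5-\lambda)$. The kernel changes only when a critical weight is crossed.

At the vertex the model operator is untwisted. By \eqref{eq:weitz}, the norm of a homogeneous solution of rate $\gamma$ is subharmonic, and integrating over $\Sigma$ gives $\gamma(\gamma+4)\geq0$. So the kernel $\cH_\lambda$ of \eqref{eq:coneop} is the same for all $\gamma\in(-4,0)$. For small $\delta>0$, the spaces
\[
\Hdef:=\cH_{-1-\delta},\qquad \Hob:=\cH_{-4+\delta}
\]
do not depend on $\delta$. We call $A_C$ \emph{unobstructed} if $\Hob=0$.

\begin{theorem}\label{thm:gluing}
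Let $A_C$ be an unobstructed cone instanton with limit $B$, and let $\delta>0$ be sufficiently small. For all large $R$ there is an unobstructed $G_2$-instanton $\tilde A_R$ on $M$, having limit $B$ with rate $\beta=-1-\delta$, near which the moduli space has dimension $\dim\Hdef$. As $R\to\infty$, it converges to the product connection on compact subsets of $M$. After rescaling lengths by $R^{-1}$, it converges to $A_C$ over compact subsets of $C$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item We dilate $A_C$ by $R$, pull it back to the end, and extend it trivially over $M$.
\item We invert the linearisation uniformly in $R$. Lemma \ref{lem:laplace} does this up to the curvature term in \eqref{eq:weitz}. That term is small on the core and almost circle-invariant, so it can be removed on the cone.
\item We solve \eqref{eq:gaugefixed} by the contraction mapping principle.
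\end{itemize}

\subsection{Approximate solutions}\label{sec:approx}

Decreasing $\mu$ or $\nu$, we assume $\mu=\nu$. Take $\delta<\nu$ small, and put
\[
\beta=-1-\delta,\qquad \kappa=\delta/2,\qquad m=\min(1,\rho/R).
\]
On $C$ we put $m=\min(1,r/R)$. Fix a smooth function $\chi$ equal to $0$ on $(0,1]$ and $1$ on $[2,\infty)$. Below, constants are independent of $R$, and $o(1)$ refers to $R\to\infty$.

Let $A_{C,R}$ be the pull-back of $A_C$ under $r\mapsto r/R$. On $\{r\le R\}$ it has the form $d+a_R$ with $a_R=R^{-\nu}O(r^{-1+\nu})$. Pull it back to the end of $M$, replace $a_R$ by $\chi(r/r_0)a_R$, and extend by the product connection. This gives a bounded family $A_R$ with $A_R-B=O(r^{-1-\nu})$ for each $R$. We have $F_{A_R}\wedge\psi_\infty=0$ for $r\geq2r_0$, and so
\begin{equation}\label{eq:curv}
|\nabla^jF_{A_R}|\le c_j\,m^\nu\rho^{-2-j},\qquad |\nabla^je_{A_R}|\le c_j\,m^\nu\rho^{-2-\nu-j}.
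\end{equation}
Since $m^\nu\rho^{\delta-\nu}\le R^{\delta-\nu}$, it follows that
\begin{equation}\label{eq:error}
\|e_{A_R}\|_{0,\beta-1}\le cR^{\delta-\nu}.
\end{equation}

Write $\Dirac_R$ and $\Dirac_{C,R}$ for the operators of $A_R$ and $A_{C,R}$. On $C$, let $\|\cdot\|^\pm_{j,\lambda}$ be the H\"older norm with weight $r^\lambda m^{\pm\kappa}$. Undoing the dilation turns it into $R^{-\lambda}$ times the norm of $\cC^j_{\lambda\pm\kappa,\lambda}$. Hence $\Dirac_{C,R}$, taken from $\|\cdot\|^\pm_{1,\beta}$ to $\|\cdot\|^\pm_{0,\beta-1}$, is isometrically equivalent to an operator independent of $R$. As $\beta\pm\kappa\in(-4,-1)$, for either sign its kernel is $\Hdef$ and its cokernel is dual to $\Hob$.

Put $\chi_R=\chi(r/\sqrt R)$. On its support, we identify sections over $C$ with circle-invariant sections over $M$ by $dz\mapsto\ell\theta$, and write $\bar u$ for the circle average of $u$. In a chart there, the coefficients of $\Dirac_R$ differ by at most $cR^{-\nu/2}$ from those of the product operator, which commutes with averaging. So, for $v$ over $C$ and $u$ over $M$,
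\begin{equation}\label{eq:compare}
\begin{aligned}
\|(\Dirac_R-\Dirac_{C,R})(\chi_Rv)\|_{0,\beta-1}&\le cR^{-\nu/2}\|\chi_Rv\|_{1,\beta},\\
\|\chi_R(\overline{\Dirac_Ru}-\Dirac_{C,R}\bar u)\|_{0,\beta-1}&\le cR^{-\nu/2}\|u\|_{1,\beta}.
\end{aligned}
\end{equation}
The period in these charts is at most $cR^{-1/2}$, so $\|u-\bar u\|_{C^0}\le cR^{-1/2}\|u\|_{C^1}$ in each of them. Interpolating with the $C^1$ bound gives
\begin{equation}\label{eq:average}
\|\chi_R(u-\bar u)\|_{0,\lambda}\le cR^{-1/4}\|u\|_{1,\lambda}.
\end{equation}

\subsection{Perturbing to exact solutions}

\begin{proposition}\label{prop:linear}
Suppose $\Hob=0$. For large $R$, the operator $\Dirac_R:\cC^1_\beta\to\cC^0_{\beta-1}$ has a uniformly bounded right inverse $S_R$, and $\dim\ker\Dirac_R=\dim\Hdef$.
\end{proposition}

\begin{proof}
\emph{Step 1: the right inverse.} Let $\|f\|_{0,\beta-1}=1$. By Lemma \ref{lem:laplace} there is $w$ with $\nabla^*\nabla w=f$ and $\|w\|_{2,\beta+1}\le c$. Then
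\[
\Dirac_R(\Dirac_Rw)=f+f',\qquad f':=F_{A_R}\cdot w .
\]
By \eqref{eq:curv}, $f'$ is bounded in $C^{1,1/2}$ with weight $\rho^{\beta-1}m^\nu$. We have $m\le2R^{-1/2}$ wherever $\chi_R\neq1$. Together with \eqref{eq:average}, this gives
\[
\|f'-\chi_R^2\bar f'\|_{0,\beta-1}=o(1),\qquad \|\chi_R\bar f'\|^+_{0,\beta-1}\le c .
\]
A fixed right inverse on the cone provides $v$ with $\Dirac_{C,R}v=\chi_R\bar f'$ and $\|v\|^+_{1,\beta}\le c$. The term $d\chi_R\cdot v$ has $\cC^0_{\beta-1}$ norm at most $cR^{-\kappa/2}$. By \eqref{eq:compare}, we conclude that
\[
\|\Dirac_R(\Dirac_Rw-\chi_Rv)-f\|_{0,\beta-1}=o(1),
\]
uniformly in $f$. The linear map $f\mapsto\Dirac_Rw-\chi_Rv$ is uniformly bounded, so a Neumann series gives $S_R$.

\emph{Step 2: the lower bound on the kernel.} On the finite-dimensional space $\ker\Dirac_{C,R}$, the norms $\|v\|^+_{1,\beta}$ and $\|\chi_Rv\|_{1,\beta}$ are uniformly equivalent, by scaling. As in Step 1, $\|\Dirac_R(\chi_Rv)\|_{0,\beta-1}=o(1)\|\chi_Rv\|_{1,\beta}$. So $v\mapsto(1-S_R\Dirac_R)(\chi_Rv)$ is an injection into $\ker\Dirac_R$.

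\emph{Step 3: the upper bound.} Let $\Dirac_Ru=0$ and $\|u\|_{1,\beta}=1$. Then $u\in\cC^2_\beta$ and $\nabla^*\nabla u=-F_{A_R}\cdot u$. Lemma \ref{lem:laplace}, \eqref{eq:curv} and \eqref{eq:average} give
\[
1\le c\|F_{A_R}\cdot u\|_{0,\beta-2}\le c\|\chi_R\bar u\|^-_{1,\beta}+o(1).
\]
On the other hand, $\|d\chi_R\cdot\bar u\|^-_{0,\beta-1}\le cR^{-\kappa/2}$, so \eqref{eq:compare} gives $\|\Dirac_{C,R}(\chi_R\bar u)\|^-_{0,\beta-1}=o(1)$. The cone operator is bounded below on a fixed complement of its kernel. Hence the projection of $\chi_R\bar u$ to that kernel is non-zero, and $\ker\Dirac_R$ injects into $\Hdef$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
Substituting $u=S_Rf$ turns \eqref{eq:gaugefixed} into $f=-e_{A_R}-Q(S_Rf)$. By \eqref{eq:error}, for large $R$ the right side is a contraction of a ball of radius $cR^{\delta-\nu}$. By \S\ref{sec:deform}, the fixed point gives a smooth instanton $\tilde A_R=A_R+a$ with limit $B$ and $\|a\|_{1,\beta}\le cR^{\delta-\nu}$.

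The operator $\Dirac_{\tilde A_R}$ differs from $\Dirac_R$ by $o(1)$ in norm. So it is surjective, with kernel of the same dimension. Finally, $\rho|a|\le cR^{-\nu}(R/\rho)^\delta$, with the corresponding bounds on derivatives. This tends to zero both for bounded $\rho$ and for $\rho\asymp R$, which gives the two convergence statements.
\end{proof}

\section{Holomorphic bundles on the cone}\label{sec:bundles}

Let $C$ be one of the cones of \S\ref{sec:cones}. In \S\S\ref{sec:HYM}--\ref{sec:cohomology}, $E$ is a holomorphic $G^\C$-bundle on $X$ which is trivial near $Z$, and $V=E|_D$ is the holomorphic bundle defined by an ASD connection $B$.

\subsection{Existence of cone instantons}\label{sec:HYM}

\begin{proposition}\label{prop:HYM}
The bundle $E|_C$ has a reduction to $G$ whose Chern connection is a cone instanton with limit $B$. It differs from a smooth reduction over $X$ by a complex gauge transformation which, together with its inverse, is $O(1)$ at both ends.
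\end{proposition}

\begin{proof}
Embed $G$ in a special unitary group, and regard reductions as Hermitian metrics of determinant one on a vector bundle of rank $p$. Choose a smooth reduction $h_0$ over $X$ which induces $B$ on $D$ and is constant in a holomorphic trivialisation near $Z$. In radial gauge for the line bundle $X\setminus Z\to D$, its Chern connection differs from $B$ by a smooth form vanishing along $D$. By \eqref{eq:cylinder}, this difference is $O(r^{-1-q})$. Since $B$ is HYM on $C$ and $q\geq3/2$, we get
\[
|\Lambda F_{h_0}|\le c(1+r^2)^{-7/4}\le c\,\Delta(1+r^2)^{-3/4}.
\]

By Donaldson's solution of the Dirichlet problem \cite{Don92}, each annulus $\{i^{-1}\le r\le i\}$ carries a metric $h_i$ with $\Lambda F_{h_i}=0$ and boundary value $h_0$. It is the limit of the heat flow starting at $h_0$, which preserves reductions to $G$. We have $\Delta\log\tr(h_0^{-1}h_i)\le c|\Lambda F_{h_0}|$ by \cite[Lemma 3.1]{Sim88}. The maximum principle gives
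\[
0\le\log\big(\tfrac1p\tr(h_0^{-1}h_i)\big)\le c(1+r^2)^{-3/4}.
\]
As the determinant is one, $h_i$ is uniformly equivalent to $h_0$, and $|h_0^{-1}h_i-1|\le cr^{-3/4}$.

Two-sided bounds on an HYM metric in a holomorphic frame imply interior bounds on all derivatives, by \cite[Proposition 1]{BS94} and Schauder theory. Applying this on rescaled balls, we obtain a limit $h$ with $\Lambda F_h=0$ and $h_0^{-1}h=O(1)$ at both ends. Interpolation gives $h_0^{-1}h-1=O(r^{-1/2})$ at infinity. After the gauge transformation $(h_0^{-1}h)^{1/2}$, the Chern connection is therefore $B+O(r^{-3/2})$.

At the vertex we use the hole-filling argument familiar from harmonic maps. In the holomorphic trivialisation, $h$ is a matrix with $c^{-1}\le h\le c$. In normal coordinates at any point it satisfies
\[
\textstyle\sum_a\partial_a\dbar_ah=\sum_a(\partial_ah)^*h^{-1}\partial_ah,
\]
and so does the dual metric. Hence, for any constant Hermitian matrix $h_*$ with the same bounds, the function $\sigma=\tr(h_*^{-1}h+h^{-1}h_*)-2p$ satisfies
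\[
0\le\sigma\le c|h-h_*|^2,\qquad -\Delta\sigma\geq c^{-1}|dh|^2 .
\]
Write $\langle\cdot\rangle$ for the mean over the link. Then $(r^5\langle\sigma\rangle')'=r^5\langle-\Delta\sigma\rangle\geq0$. Since $\sigma$ is bounded, $r^5\langle\sigma\rangle'\to0$ as $r\to0$. Integrating twice,
\[
\langle\sigma\rangle(r)\geq\tfrac14\int_0^r(t^{-4}-r^{-4})\langle-\Delta\sigma\rangle(t)\,t^5dt .
\]
So $I(t):=\int_{\{r<t\}}r^{-4}|dh|^2$ is finite, and $I(t)\le c\langle\sigma\rangle(r)$ for $r\in[\frac32t,2t]$. Take $h_*$ to be the mean of $h$ over $\{t<r<2t\}$. The Poincar\'e inequality gives $I(t)\le c(I(2t)-I(t))$, so $I(t)$ decays like a positive power of $t$. Interpolating with $h=O(1)$, we find $dh=O(r^{-1+\mu})$ for some $\mu>0$. In the unitary frame $h^{-1/2}$, this is the condition of Definition \ref{def:cone}.
\end{proof}

\subsection{Deformations and obstructions}\label{sec:cohomology}

Let $A_C$ be the connection just constructed. We will use the following maximum principle, obtained by comparing $|f|$ with small multiples of $1+r^{-4}$:
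\begin{equation}\label{eq:max}
\nabla^*\nabla f=0,\quad |f|=o(r^{-4})\text{ as }r\to0,\quad |f|\to0\text{ as }r\to\infty\quad\Longrightarrow\quad f=0.
\end{equation}
For an instanton, the curvature term in \eqref{eq:weitz} acts only on the one-form, by contraction with $F_A$. Since $\partial_z\lrcorner F_{A_C}=0$, the components $\phi,\phi'$ of an element of $\cH_\lambda$ are harmonic. For $\lambda<0$ they vanish by \eqref{eq:max}. The remaining equations say that $\alpha=a^{0,1}$ satisfies
\[
\dbar\alpha=0,\qquad\dbar^*\alpha=0,
\]
cf.\ \cite[\S3.2]{SEW15}. We identify $\cH_\lambda$ with this space of $\ad E$-valued $(0,1)$-forms. On sections, $2\dbar^*\dbar=\nabla^*\nabla$, since $\Lambda F_{A_C}=0$.

\begin{lemma}\label{lem:dolbeault}
Let $\lambda<0$ satisfy $-(\lambda+1)/q=j-1+\epsilon$, with $j\in\Z$ and $0<\epsilon<1$. Then each $\alpha\in\cH_\lambda$ defines a class in $H^1(X,\ad E(-jD))$. If this class vanishes, then $\alpha=\dbar f$ on $C$, where $\nabla^*\nabla f=0$, $f$ is bounded near the vertex, and $|f|\le cr^{\lambda+1}$ at infinity.
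\end{lemma}

\begin{proof}
In this proof we measure forms in a smooth metric on $X$. By \eqref{eq:cylinder}, near $D$ the $d\bar\xi$-components of $s^{-j}\alpha$ are bounded by $c|s|^{\epsilon-1}$, and its $d\bar s$-component by $c|s|^{\epsilon-2}$. Taking $\gamma=-1/2$ at the vertex gives $|\alpha|\le c|y|^{\epsilon'-1}$ near $Z$, with $\epsilon'=1/(2q)$. So $s^{-j}\alpha$ is integrable.

Cut it off at $|s|\asymp t$ and $|y|\asymp t$. Only the $d\bar\xi$-components contribute to the error in $\dbar$ near $D$. The error therefore has $L^1$ norm at most $c(t^\epsilon+t^{\epsilon'})$. Thus $s^{-j}\alpha$ is a $\dbar$-closed current, and defines a Dolbeault class.

If the class vanishes, write $s^{-j}\alpha=\dbar f'$ for a distributional section $f'$. By the Bochner--Martinelli formula, $f'$ is locally a smooth function plus the convolution of a cut-off of $s^{-j}\alpha$ with a kernel bounded by $c|\zeta|^{-5}$ on $\C^3$. Integrating first along $D$ gives
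\[
|f'|\le c+c\int_\C|s-s'|^{-1}|s'|^{\epsilon-2}\,d^2s'\le c|s|^{\epsilon-1}.
\]
The same calculation near $Z$ shows that $f'$ is bounded there, since $\epsilon'>0$. So $f=s^jf'$ has the stated bounds, and it is harmonic because $\dbar^*\alpha=0$.
\end{proof}

\begin{proposition}\label{prop:cohomology}
Let $C$ be the conifold, let $B$ have charge $k$, and suppose that $H^1(X,\ad E(-2D))=0$. Then $A_C$ is unobstructed, and $\dim_\R\Hdef=2h^\vee k$.
\end{proposition}

\begin{proof}
As $q=3/2$, Lemma \ref{lem:dolbeault} and \eqref{eq:max} give injections
\[
\Hob\to H^1(X,\ad E(-2D)),\qquad \Hdef\to H^1(X,\ad E(-D)).
\]
So $\Hob=0$. We claim that the second map is onto.

Represent a class by a smooth form, and multiply by $s$ to get an $\ad E$-valued form $\alpha_0$. On $C$ it is $O(r^{-1})$ at the vertex and $O(r^{-5/2})$ at infinity. Hence $\dbar^*\alpha_0=O(r^{-2-\delta})$ at both ends. Using the barrier $r^{-\delta}$ as in Lemma \ref{lem:laplace}, solve $\dbar^*\dbar f=-\dbar^*\alpha_0$ with $f=O(r^{-\delta})$. Then $\alpha_0+\dbar f\in\Hdef$. The cut-off argument above shows that $s^{-1}\dbar f=\dbar(s^{-1}f)$ as currents on $X$, so the class is unchanged. This proves the claim.

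The bundle $\ad V$ is polystable of degree zero, so $H^0(\ad V(-j,-j))=0$ for $j\geq1$. Taking the leading term of a section along $D$ gives $H^0(\ad E(-jD))=0$ for $j\geq1$. Since $K_X=\cO(-3D)$, Serre duality exchanges $\ad E(-D)$ and $\ad E(-2D)$. Hence $\ad E(-D)$ has cohomology only in degree one, and
\[
-2h^1(\ad E(-D))=\chi(\ad E(-D))-\chi(\ad E(-2D))=\chi(\ad V(-1,-1)).
\]
By Riemann--Roch, the right side is $-c_2(\ad V)=-2h^\vee k$.
\end{proof}

\subsection{Extending bundles from infinity}

Let $C$ be the conifold. Let $\mathcal B_k$ be the algebraic stack of $G^\C$-bundles $V$ of charge $k$ on $D=\PP^1\times\PP^1$ satisfying the open condition $H^0(\ad V(-1,-1))=0$. It contains every bundle defined by an ASD connection of charge $k$.

\begin{lemma}\label{lem:irreducible}
The stack $\mathcal B_k$ is smooth and irreducible.
\end{lemma}

\begin{proof}
Let $L_1,L_2$ be fibres of the two rulings. By Serre duality, $H^2(\ad V)$ and $H^2(\ad V(-L_i))$ vanish for $V\in\mathcal B_k$. So $\mathcal B_k$ is smooth, and restriction to $L_i$ is a smooth, hence open, map to the stack of $G^\C$-bundles on $\PP^1$. As $G$ is simply-connected, the trivial bundle is open and dense in that stack. Thus the bundles trivial on $L_1\cup L_2$ are open and dense in $\mathcal B_k$. They form the image of the moduli space of bundles of charge $k$ with a trivialisation along $L_1\cup L_2$, which is smooth and connected by \cite[\S\S2--3]{BFG06}.
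\end{proof}

It will therefore be enough to find one unobstructed bundle on $X$ in each allowed charge. Its restriction to $D$ need not be stable.

\begin{lemma}\label{lem:examples}
Suppose that $k$ is even, or that $G$ is not one of the groups $\Sp(n)$. Then there is a $G^\C$-bundle $E$ on $X$ such that
\begin{equation}\label{eq:good}
E|_Z\text{ is trivial},\qquad E|_D\in\mathcal B_k,\qquad H^1(X,\ad E(-2D))=0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Even charge.} Take a $G$-instanton of charge $k/2$ on $S^4$, for instance one induced from the subgroup $\SU(2)$ of a long root. Its Ward bundle $W$ on $\PP^3$ is trivial on real lines, and satisfies
\begin{equation}\label{eq:twistor}
H^1(\PP^3,\ad W(-j))=0\quad\text{for }j\geq2;
\end{equation}
see \cite[Chapter VI]{Ati79}. Projection from a point of $\{s=0\}\setminus D\subset\PP^4$ is a double cover $\varpi:\bar C\to\PP^3$, with $\varpi_*\cO=\cO\oplus\cO(-1)$, under which $D$ is the preimage of a plane. Let $E$ be the pull-back of $W$ to $X$. It is trivial on $Z$, it has charge $k$ on $D$, and
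\[
H^1(X,\ad E(-2D))=H^1(\ad W(-2))\oplus H^1(\ad W(-3))=0 .
\]
The plane contains a real line, so $W$ is trivial on its general line. The preimages of these lines cover a dense subset of $D$, and hence $H^0(\ad E|_D(-1,-1))=0$.

\emph{Arbitrary charge.} Define a bundle $W$ of rank three on $X$ by
\[
0\to\cO(-k-1,-1)\xrightarrow{\ (x_0^k,\ x_1^{k+1}y_0,\ x_1^{k+1}y_1,\ s)\ }\cO(-1,-1)\oplus\cO\oplus\cO\oplus\cO(-k,0)\to W\to0 .
\]
The four components have no common zero, so $W$ is locally free. Its determinant is trivial, and $c_2(W|_D)=k$. Where $s\neq0$, we have $W\cong\cO(-D)\oplus\cO^{\oplus2}$, so $W$ is trivial on $Z$. It is also trivial on each fibre of $\pi$ with $x_0\neq0$. On the remaining fibre $\Pi=\{x_0=0\}\cong\PP^2$, the Euler sequence gives
\[
W|_\Pi=\cO(-1)\oplus T_{\PP^2}(-1),
\]
a sum of stable bundles of slopes $-1$ and $1/2$.

If $G$ is not symplectic, its root system contains an $A_2$ of long roots. The corresponding map $\SU(3)\to G$ preserves charge; let $E$ be the $G^\C$-bundle induced from $W$. Any other root pairs with the coroots of this $A_2$ in $\{0,\pm1\}$. So $\ad E$ is a sum of $\operatorname{End}_0W$ and copies of $W$, $W^*$ and $\cO$. Since $E$ is trivial on the general fibre of $\pi$, we have $E|_D\in\mathcal B_k$.

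Put $\mathcal F=\ad E(-2D)$. On fibres other than $\Pi$ it is a sum of copies of $\cO(-2)$, which has no cohomology. So $\pi_*\mathcal F=0$, and $R^1\pi_*\mathcal F$ is supported at $x_0=0$. On $\Pi$, it is a sum of semistable bundles of slope at most $3/2-2<0$, so $H^0(\mathcal F|_\Pi)=0$. The sequence $0\to\mathcal F(-\Pi)\to\mathcal F\to\mathcal F|_\Pi\to0$ then shows that multiplication by $x_0$ is injective on $R^1\pi_*\mathcal F$. Hence this sheaf is zero, and $H^1(X,\mathcal F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
The conditions \eqref{eq:good} define an open substack $\mathcal E_k$ of the stack of $G^\C$-bundles on $X$, which is non-empty by Lemma \ref{lem:examples}. The obstructions to lifting a deformation of $E|_D$ to one of $E$ lie in
\[
H^2(X,\ad E(-D))\cong H^1(X,\ad E(-2D))^*=0 .
\]
So the restriction map $\mathcal E_k\to\mathcal B_k$ is smooth. Its image is Zariski open, and it is dense by Lemma \ref{lem:irreducible}.

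Near any point, $\mathcal M_k$ is a finite quotient of the Kuranishi space of the corresponding stable bundle \cite[\S6.4]{DK90}, \cite{RS88}. The image of $\mathcal E_k$ meets this space in the complement of a nowhere dense analytic subset. So for $B$ in an open dense subset of $\mathcal M_k$, the associated bundle extends to some $E$ satisfying \eqref{eq:good}.

Such an $E$ is trivial near $Z$. Indeed, the symmetric powers of the conormal bundle $\cO(1)^{\oplus2}$ have no $H^1$. By the theorem on formal functions, a frame along $Z$ of a faithful associated vector bundle therefore extends to a neighbourhood. Choose the frame compatible with the $G^\C$-structure along $Z$. The structure is then given by a holomorphic map to $\mathrm{GL}_p/G^\C$ which is constant on $Z$, and so lifts to $\mathrm{GL}_p$ near $Z$.

Propositions \ref{prop:HYM} and \ref{prop:cohomology} now give an unobstructed cone instanton with limit $B$ and $\dim\Hdef=2h^\vee k$. Theorem \ref{thm:gluing} completes the proof.
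\end{proof}

\section{Moving the limit: instantons over del Pezzo cones}\label{sec:delpezzo}

Let $C$ be the canonical cone over a K\"ahler--Einstein del Pezzo surface $D$ of degree $d\geq2$, and let $G=\SU(2)$. We will cancel the obstructions on the cone by deforming $B$.

\subsection{The bundles}

Let $W$ be the Ward bundle of an $\SU(2)$-instanton of charge $n\geq2$ on $S^4$. It is stable and is not a null-correlation bundle, so its restriction to a general plane is stable \cite{Bar77}. Choose three sections of $K_D^{-1}$ without common zeros. Together with $s$, they define a finite map $\varpi:\bar C\to\PP^3$, under which we may take $D$ to be the preimage of such a plane. The anticanonical ring of $D$ is Cohen--Macaulay, with Hilbert series $(1+(d-2)t+t^2)/(1-t)^3$. So
\[
\varpi_*\cO=\cO\oplus\cO(-1)^{\oplus(d-2)}\oplus\cO(-2).
\]
Let $E$ be the pull-back of $W$ to $X$. It is trivial near $Z$, and \eqref{eq:twistor} and Serre duality on $\PP^3$ give $H^2(X,\ad E)=0$.

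The bundle $V=E|_D$ has $c_2=dn$. It is polystable, being a finite pull-back of a stable bundle \cite[Lemma 3.2.3]{HL10}, and $H^0(\ad V)=0$ by the projection formula. It therefore carries an irreducible ASD connection $B$ \cite{DK90}. Let $A_C$ be the cone instanton of Proposition \ref{prop:HYM}.

We have $H^2(\ad V)=0$, so the ASD moduli space is smooth at $B$. Its tangent space
\[
T=\{\tau: d_B^*\tau=0,\ d_B^+\tau=0\}\cong H^1(D,\ad V)
\]
has real dimension $8dn-6$. A chart is given by ASD connections $B+b(\tau)$, where $b$ is smooth, $b(0)=0$, $db(0)$ is the inclusion, and $d_B^*b(\tau)=0$. Pull $\tau$ back to $C$ and put $\hat\tau=\chi(r)\tau$. Since $\tau$ solves the model linear equation at infinity, $\Dirac_C\hat\tau=O(r^{-2-\mu})$. We keep the notation of \S\ref{sec:approx}.

\begin{lemma}\label{lem:extended}
For small $\delta$, the operator
\[
T\oplus\cC^1_{\beta+\kappa,\beta}\to\cC^0_{\beta+\kappa-1,\beta-1},\qquad(\tau,v)\mapsto\Dirac_C(\hat\tau+v),
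\]
is surjective, with kernel of dimension $\dim T$.
\end{lemma}

\begin{proof}
Its index is $\dim T+\dim\Hdef-\dim\Hob\geq\dim T$, as $\Hob\subset\Hdef$. It suffices to bound the dimension of the kernel by $\dim T$.

The kernel embeds in $\cH_{-1+\delta}$, which maps to $H^1(X,\ad E)$ by Lemma \ref{lem:dolbeault}. An element with zero class is $\dbar f$, where $f$ is harmonic, bounded at the vertex, and $O(r^\delta)$ at infinity. Since $B$ is irreducible, its Laplacian on $\Sigma$ is strictly positive. So $\nabla^*\nabla$ has no critical weight in $[-\delta,\delta]$ at infinity, for small $\delta$. Thus $f$ decays, and vanishes by \eqref{eq:max}. The kernel therefore injects into $H^1(X,\ad E)$.

As before, $H^0(\ad E(-jD))=0$, now for all $j\geq0$. Since $K_X=\cO(-2D)$ and $H^2(\ad E)=0$, the bundle $\ad E$ has cohomology only in degree one. Serre duality also gives $\chi(\ad E(-D))=0$. Hence $h^1(\ad E)=-\chi(\ad V)=h^1(\ad V)$, as required.
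\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

Put $b_R(\tau)=\chi(r/R)\,b(R^{-\delta}\tau)$. On the unit ball of $T\oplus\cC^1_\beta$, define
\[
\Psi_R(\tau,u)=\Dirac_R(b_R(\tau)+u)+Q(b_R(\tau)+u)+e_{A_R}.
\]
We claim that $\Psi_R$ is a smooth map to $\cC^0_{\beta-1}$ with uniformly bounded second derivative. The terms involving $u$ are controlled by $b_R=R^{-\delta}O(r^{-1})$. For $r\geq2R$, the term $\Dirac_Rb_R+Q(b_R)$ would vanish if $(\varphi,A_R)$ were replaced by $(\varphi_\infty,B)$. On its whole support $\{r\geq R\}$ it is therefore bounded by
\[
cR^{-\delta}r^{-2}(r/R)^{-\nu}\le cr^{\beta-1}.
\]
The same bound holds for its derivatives in $\tau$ and in the charts, which proves the claim.

The derivative at the origin is $(\tau,u)\mapsto\Dirac_R(\hat\tau_R+u)$, where $\hat\tau_R=R^{-\delta}\chi(r/R)\tau$. The section $\hat\tau_R$ corresponds to $\hat\tau$ under the isometry of \S\ref{sec:approx}. Moreover, $\chi_R\hat\tau_R=\hat\tau_R$ and
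\[
\|(\Dirac_R-\Dirac_{C,R})\hat\tau_R\|_{0,\beta-1}\le cR^{-\nu}|\tau| .
\]
In Step 1 of Proposition \ref{prop:linear}, Lemma \ref{lem:extended} now solves the cone equation by $\hat\tau_R+v$, with $|\tau|+\|v\|^+_{1,\beta}\le c$. The last estimate bounds the only new error. So $d\Psi_R(0)$ has a uniformly bounded right inverse. Likewise, Step 2 gives a subspace of its kernel of dimension $\dim T$.

By \eqref{eq:error} and the contraction mapping principle, for large $R$ a small ball in this subspace parameterises, smoothly and injectively, solutions $(\tau,u)$ of $\Psi_R=0$. As in \S\ref{sec:deform}, $u=(0,a)$, and $A_R+b_R(\tau)+a$ is a smooth $G_2$-instanton. Its limit $B+b(R^{-\delta}\tau)$ is irreducible, so it is irreducible too.

Suppose two of these instantons are gauge equivalent. The gauge transformation converges along rays to an equivalence of their limits, which descends to $D$. So they have the same $\tau$, and the transformation tends to $\pm1$. The two instantons differ by a small form in $\ker d_{A_R}^*$, so they are equal by the slice argument of \S\ref{sec:deform}. \qed

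\end{document}
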